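# Spectral invariance of crossed products: no weight at polynomial growth, and a sharp weight condition beyond it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweitzer proved that rapidly decreasing crossed products by groups of polynomial growth are spectral invariant in the C\*-crossed product. We show that no decay is needed: $L^1(G,B)$ is spectral invariant in $G\rtimes B$ for every compactly generated locally compact group of polynomial growth and every action. We also extend Schweitzer's theorem to all compactly generated groups of subexponential growth, under a divergence condition on the weight. For an explicit group of intermediate growth this condition is necessary and sufficient, even with scalar coefficients. For the first Grigorchuk group we determine the critical decay exponent.

## 1. Introduction

### Notation

Groups are locally compact and carry a left Haar measure. A *weight* is an upper semicontinuous function $\omega:G\to[1,\infty)$ with $\omega(gh)\le\omega(g)\omega(h)$. It is a *GRS weight* if $\omega(g^n)^{1/n}\to1$ for every $g$.

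If $G$ is compactly generated, fix an open, symmetric, relatively compact generating neighbourhood $U$ of $e$. Put
$$|g|=\min\{n\ge1:g\in U^n\},\qquad V(n)=\operatorname{Haar}(U^n),\qquad v(n)=\log(2+V(n)).$$

A *profile* is a concave function $\rho:\{0,1,2,\dots\}\to[0,\infty)$ with $\rho(0)=0$ and $\rho(n)/n\to0$. It is nondecreasing and subadditive, so $\omega_\rho(g)=e^{\rho(|g|)}$ is a weight. Put $\kappa_\rho(t)=2\rho(t)-\rho(t-1)-\rho(t+1)\ge0$. Since the increments of $\rho$ decrease to $0$,
$$\rho(n)=\sum_{t\ge1}\kappa_\rho(t)\min(n,t).\tag{1}$$

A subalgebra $\mathcal A\subset\mathcal B$ is *spectral invariant* if, for $a\in\mathcal A$, invertibility of $1+a$ in the unitization $\mathcal B^+$ implies its invertibility in $\mathcal A^+$.

For a continuous action $\alpha$ on a C\*-algebra $B$, let $L^1_\omega(G,B)$ be the convolution algebra with norm $\int\|f(g)\|\omega(g)\,dg$. Call $\omega$ **spectral** if $L^1_\omega(G,B)$ is spectral invariant in the full crossed product $G\rtimes B$ for every $(B,\alpha)$.

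Let $A\subset B$ be a dense invariant Fréchet subalgebra on which $G$ acts continuously, with increasing seminorms $\|\cdot\|_m$ and $\|\cdot\|_0=\|\cdot\|_B$. Following [S], $A$ is *strongly spectral invariant* if there is $C_*$ such that for each $m$ there are $D_m,p_m$ with
$$\|a_1\cdots a_n\|_m\le D_mC_*^n\sum_{k_1+\dots+k_n\le p_m}\|a_1\|_{k_1}\cdots\|a_n\|_{k_n}\tag{2}$$
for all $n$ and all $a_i\in A$. The action is *$\omega$-tempered* if for each $m$ there are $C,d,s$ with $\|\alpha_ga\|_m\le C\omega(g)^d\|a\|_s$. In that case
$$\mathcal R_\omega(G,A)=\Big\{f:\ \|f\|_{d,m}:=\int\omega(g)^d\|f(g)\|_m\,dg<\infty\ \text{ for all }d,m\Big\}$$
is a Fréchet algebra under convolution.

### Previous results

Schweitzer's main theorem [S, Cor. 7.16] takes $G$ of polynomial growth and $\omega=1+|g|$. It states that $\mathcal R_\omega(G,A)$ is spectral invariant in $G\rtimes B$, and so is the smooth crossed product when $G$ is a Type R Lie group. He also shows that $(1+|g|)^q$ is spectral [S, Cor. 7.14]. That argument needs $q>0$, in the last step of [S, Thm. 7.11].

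The strongest later results I know are the following.

* **Polynomial growth, $B=\mathbb C$.** Losert [Lo] treated $\omega=1$. Fendler, Gröchenig and Leinert [FGL] showed that for symmetric weights the GRS condition is necessary and sufficient.
* **Polynomial growth, general $B$.** The unweighted statement is known for special classes, notably nilpotent groups and compact groups [LP, P, FJM, F]. For general groups of polynomial growth, Flores [F] requires a polynomial weight with $\omega^{-1}\in L^p$ for some $p<\infty$.
* **Intermediate growth.** Samei and Shepelska [SS] treat $B=\mathbb C$ under hypotheses that force $\omega^{-1}\in L^p$. An example is $\omega=e^{c|g|^s}$ with $v(n)=O(n^\gamma)$ and $\gamma<s<1$. Chen and Wang [CW] obtain related Gevrey algebras when $v(n)=o(n^s)$.
* **Obstructions.** Omland [O] proved that if $G$ is finitely generated and $\ell^1(G)$ is Hermitian, then $G$ is virtually nilpotent.

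### New results

**Theorem 1.** *Let $G$ be compactly generated and let $\omega$ be a weight. Assume one of the following.*

*(a) $G$ has polynomial growth and $\omega$ is a GRS weight, for example $\omega=1$.*

*(b) $\omega=\omega_\rho$ for a profile $\rho$ with*
$$\sum_{t\ge1}\frac{t\,\kappa_\rho(t)}{v(t)}=\infty.\tag{D}$$

*Then $\omega$ is spectral. Moreover, if $A$ is strongly spectral invariant in $B$ and the action is $\omega$-tempered, then $\mathcal R_\omega(G,A)$ and all its one-sided ideals are spectral invariant in $G\rtimes B$.*

Schweitzer's smooth crossed product is such an ideal [S, Lemma 6.21], so his theorem is the case $\omega=1+|g|$ of (a). For any Lie group, the smooth vectors for right translation form a left ideal of $\mathcal R_\omega(G,A)$. Thus Theorem 1 gives smooth versions in all the new cases too.

If $v(n)=O(n^\gamma)$ with $0<\gamma<1$, then (D) holds whenever
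$$\sum_{n\ge1}\frac{\rho(n)}{n^{1+\gamma}}=\infty.\tag{3}$$
Indeed, by (1), the series in (3) is at most a constant times $\sum_t\kappa_\rho(t)t^{1-\gamma}$. This allows $\rho(n)\asymp n^\gamma/\log n$, for which no negative power of the weight need be integrable. Conversely, for noncompact $G$ the earlier hypothesis $\omega_\rho^{-1}\in L^p$ implies (D); see Remark 8.

Let $\mathfrak G$ be the first Grigorchuk group and $X$ the orbit of the ray $o=111\cdots$. Put
$$\Gamma=\Big(\bigoplus_X\mathbb Z/19\Big)\rtimes\mathfrak G.$$
Let $\tau\approx2.4675$ be the real root of $x^3-x^2-2x-4$, and let $\gamma_0=\log2/\log\tau\approx0.7674$.

**Theorem 2.**

1. *A compactly generated group has a spectral weight if and only if it has subexponential growth. In that case it has a profile satisfying (D).*
2. *On a compactly generated Lie group, possibly disconnected, the weight $1$ is spectral if and only if the group has polynomial growth.*
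3. *On $\Gamma$, the weight $\omega_\rho$ is spectral if and only if $\sum_n\rho(n)n^{-1-\gamma_0}=\infty$. If the series converges, then neither $\ell^1_{\omega_\rho}(\Gamma)$ nor $\mathcal R_{\omega_\rho}(\Gamma,\mathbb C)$ is spectral invariant in $C^*(\Gamma)$.*
4. *On $\mathfrak G$, the weight $e^{c|g|^s}$, with $c>0$ and $0<s<1$, is spectral if and only if $s\ge\gamma_0$.*

Part 3 shows that (D) is exactly the right condition for $\Gamma$. It also shows that Schweitzer's theorem, with its original weight, fails for a group of intermediate growth. Condition (D) is not necessary for every group, as case (a) shows.

## 2. An operator-valued inequality

For a Hilbert space $H$, let $\mathcal C(G,H)$ be the algebra of compactly supported, strongly continuous functions $G\to\mathbb B(H)$, with product
$$(f*h)(x)=\int f(g)h(g^{-1}x)\,dg.$$
Operator integrals are taken in the strong sense. The function $\|f(\cdot)\|$ is bounded and lower semicontinuous. Write $\|f\|_1$, $\|f\|_2$ and $\|f\|_\omega$ for its $L^1$, $L^2$ and weighted $L^1$ norms.

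Let $\mathfrak L_\omega(G,H)$ be the completion in $\|\cdot\|_\omega$, and let $r_\omega$ denote its spectral radius. If $\lambda_G$ is the left regular representation, then
$$\Lambda_Gf=\int f(g)\otimes\lambda_G(g)\,dg$$
defines a homomorphism with $\|\Lambda_Gf\|\le\|f\|_1\le\|f\|_\omega$. Both $\Lambda_G$ and $\|\cdot\|_1$ extend continuously to the completion.

Say that $(G,\omega)$ has **property (W)** if
$$r_\omega(f)\le\|\Lambda_Gf\|\qquad\text{for all }H\text{ and all }f\in\mathfrak L_\omega(G,H).$$

We prove (W) in cases (a) and (b), and deduce Theorem 1 in Section 5. As in Hulanicki's method [H], we bound $L^1$ norms using the volume of the support. The following is a version of [S, Lemma 7.4].

**Lemma 3.** *If $G$ is unimodular, $p\ge2$ and $\phi_1,\dots,\phi_p\in\mathcal C(G,H)$, then*
$$\sup_x\|(\phi_1*\cdots*\phi_p)(x)\|\le\|\phi_1\|_2\,\|\phi_p\|_2\prod_{1<i<p}\|\Lambda_G\phi_i\|.$$

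*Proof.* For a unit vector $\xi$, put $\eta(x)=(\phi_2*\cdots*\phi_p)(x)\xi$. In $L^2(G,H)$ we have $\eta=\Lambda_G\phi_2\cdots\Lambda_G\phi_{p-1}\,(\phi_p(\cdot)\xi)$. Now apply Cauchy–Schwarz to $\int\|\phi_1(g)\|\,\|\eta(g^{-1}x)\|\,dg$. ∎

## 3. Polynomial growth

We induct along a normal series, as Ludwig [Lu] and Losert [Lo] do in the scalar case. The inductive step is the following.

**Proposition 4.** *Let $Z$ be a closed normal subgroup of $G$. Give $Q=G/Z$ the weight $\dot\omega(q)=\inf_{g\in q}\omega(g)$. Suppose that $Z$ is generated by a compact symmetric neighbourhood $D$ of $e$ in $Z$ which is invariant under conjugation by $G$, and that*
$$\beta(n):=1+\int_{D^n}\omega(z)\,dz=e^{o(n)}.$$
*If $(Q,\dot\omega)$ has (W), then so does $(G,\omega)$.*

*Proof.* **Step 1: integration over cosets.** Conjugation by $G$ preserves $D$, so it preserves the Haar measure of $Z$. Hence $Z$ is unimodular, and the cosets of $Z$ carry measures compatible with both left and right translation. Normalize so that Weil's formula $\int_G=\int_Q\int_q$ holds, and write $\dot x=xZ$. Define
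$$\Phi f(q)=\int_qf(x)\otimes\lambda_G(x)\,dx.$$
By Weil's formula, $\Phi$ extends to a contractive homomorphism
$$\mathfrak L_\omega(G,H)\to\mathfrak L_{\dot\omega}(Q,H\otimes L^2(G)).$$
Also $\Lambda_Q\Phi f=\int_Gf(x)\otimes\lambda_G(x)\otimes\lambda_Q(\dot x)\,dx$, so Fell's absorption principle gives
$$\|\Lambda_Q\Phi f\|=\|\Lambda_Gf\|.\tag{4}$$
Since $\lambda_G|_Z$ is quasi-equivalent to $\lambda_Z$, we have, for $f\in\mathcal C(G,H)$ and $s\in G$,
$$\|\Phi f(\dot s)\|=\|\Lambda_Z(z\mapsto f(zs))\|.\tag{5}$$

**Step 2: coset representatives.** Fix a compact symmetric neighbourhood $O$ of $e$ in $G$, and put $M=2(\sup_O\omega)^2$. Let $k\in\mathcal C(G,H)$. We claim that there is $R=R(k)$ such that every coset $q$ meeting $\operatorname{supp}k$ contains a point $s(q)$ with
$$\omega(s(q))\le M\dot\omega(q),\qquad q\cap\operatorname{supp}k\subset D^Rs(q).\tag{6}$$

Cover $\operatorname{supp}k$ by finitely many sets $g_jO$. Choose $t_j\in Zg_j$ with $\omega(t_j)\le2\dot\omega(\dot g_j)$. Write $q=Zg_jy$ with $y\in O$, and take $s(q)=t_jy$. This gives the first assertion. All the points $s(q)$ lie in the compact set $K=\bigcup_jt_jO$. The compact set $Z\cap(\operatorname{supp}k)K^{-1}$ lies in some $D^R$, which gives the second.

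**Step 3: products of translates of $k$.** Put
$$N(q)=\|\Phi k(q)\|,\qquad N'(q)=\Big(\int_q\|k(x)\|^2dx\Big)^{1/2},\qquad c_k=\int_QN'\dot\omega<\infty.$$
Let $p\ge2$ and $k_i(x)=b_ik(y_i^{-1}x)$, with arbitrary $b_i\in\mathbb B(H)$ and $y_i\in G$. We claim that
$$\|k_1*\cdots*k_p\|_\omega\le\beta(Rp)\,M^pc_k^2\,\|\Phi k\|_{\dot\omega}^{p-2}\prod_{i=1}^p\|b_i\|\,\omega(y_i).\tag{7}$$
The point is that the volume factor $\beta(Rp)$ does not depend on the $y_i$.

For $\mathbf q\in Q^p$ and $x$ in the coset $q_1\cdots q_p$, put
$$F_{\mathbf q}(x)=\int_{q_1}\!\!\cdots\!\int_{q_{p-1}}k_1(x_1)\cdots k_{p-1}(x_{p-1})\,k_p\big((x_1\cdots x_{p-1})^{-1}x\big)\,dx_{p-1}\cdots dx_1.$$
By Weil's formula, $(k_1*\cdots*k_p)(x)$ is the integral of $F_{\mathbf q}(x)$ over $q_1,\dots,q_{p-1}$, with $q_p=(q_1\cdots q_{p-1})^{-1}\dot x$. Therefore
$$\|k_1*\cdots*k_p\|_\omega\le\int_{Q^p}I(\mathbf q)\,d\mathbf q,\qquad I(\mathbf q)=\int_{q_1\cdots q_p}\|F_{\mathbf q}(x)\|\,\omega(x)\,dx.$$

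Fix $\mathbf q$ and put $q_i'=\dot y_i^{-1}q_i$. We may assume that every $q_i'$ meets $\operatorname{supp}k$, since otherwise $I(\mathbf q)=0$. Set
$$\sigma_1=e,\qquad\sigma_{i+1}=\sigma_iy_is(q_i'),\qquad\phi_i(z)=k_i(\sigma_i^{-1}z\sigma_{i+1})\quad(z\in Z).$$
The substitution $x_i=\sigma_i^{-1}z_i\sigma_{i+1}$ gives
$$F_{\mathbf q}(z\sigma_{p+1})=(\phi_1*\cdots*\phi_p)(z),$$
where the convolution is on $Z$.

We have $\phi_i(z)=b_ik(\vartheta_i(z)s(q_i'))$, where $\vartheta_i(z)=(\sigma_iy_i)^{-1}z(\sigma_iy_i)$. The automorphism $\vartheta_i$ preserves $D$ and Haar measure. By (5) and (6),
$$\operatorname{supp}\phi_i\subset D^R,\qquad\|\Lambda_Z\phi_i\|\le\|b_i\|N(q_i'),\qquad\|\phi_i\|_2\le\|b_i\|N'(q_i').$$
Moreover,
$$\omega(z\sigma_{p+1})\le\omega(z)\prod_iM\omega(y_i)\dot\omega(q_i').$$
Lemma 3, applied on $Z$, now yields
$$I(\mathbf q)\le\beta(Rp)\prod_{i=1}^pM\|b_i\|\,\omega(y_i)\,\dot\omega(q_i')N_i(q_i'),$$
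where $N_1=N_p=N'$ and $N_i=N$ otherwise. Neither side involves the representatives $s(q)$, so they need not be chosen measurably. Integrating over $Q^p$ proves (7).

**Step 4: conclusion.** Fix $a>M\omega(e)\|\Phi k\|_{\dot\omega}$ and let $h\in\mathcal C(G,H)$. A word of length $n$ in $h$ and $k$, with $p$ occurrences of $k$, has the form
$$w=(h^{m_1}*k)*\cdots*(h^{m_p}*k)*h^{m_{p+1}}.$$
If $m_i\ge1$, write $h^{m_i}*k=\int h^{m_i}(y_i)\,k(y_i^{-1}\cdot)\,dy_i$. If $m_i=0$, take $b_i=1$ and $y_i=e$. Integrating (7) gives, for $p\ge2$,
$$\|w\|_\omega\le C\beta(Rn)\,a^p\|h\|_\omega^{n-p},$$
with $C$ independent of $h$, $n$ and $w$. After enlarging $C$, this also holds for $p\le1$, by submultiplicativity. Summing over words,
$$\|(k+h)^n\|_\omega\le C\beta(Rn)\,(a+\|h\|_\omega)^n.$$

By continuity this holds for all $h\in\mathfrak L_\omega(G,H)$. Hence, for every $f$ in that algebra,
$$r_\omega(f)\le M\omega(e)\|\Phi k\|_{\dot\omega}+\|f-k\|_\omega.$$
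Letting $k\to f$ gives $r_\omega(f)\le M\omega(e)\|\Phi f\|_{\dot\omega}$. Apply this to $f^n$ and take $n$-th roots. By (W) for $Q$ and by (4),
$$r_\omega(f)\le r_{\dot\omega}(\Phi f)\le\|\Lambda_Q\Phi f\|=\|\Lambda_Gf\|.\qquad∎$$

We use the following structure theorem.

**Theorem 5** (Losert [Lo]; see also [Lo′, §1]). *A compactly generated group $G$ has polynomial growth if and only if it has a finite series of closed normal subgroups $G=G_0\supset\dots\supset G_r=\{e\}$ such that all $G$-conjugacy classes in each $G_i/G_{i+1}$ are relatively compact. In that case all closed subgroups of $G$ are compactly generated.*

A compactly generated group with relatively compact conjugacy classes has a compact characteristic subgroup with quotient $\mathbb R^a\times\mathbb Z^b$ [GM]. So the series can be refined until each factor is compact or isomorphic to some $\mathbb R^a\times\mathbb Z^b$.

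**Proposition 6.** *In case (a), $(G,\omega)$ has (W).*

*Proof.* We induct on the length of the refined series. The trivial group has (W), and quotient weights inherit the GRS condition. So it suffices to check the hypothesis of Proposition 4 for $Z=G_{r-1}$. If $Z$ is compact, take $D=Z$.

Otherwise $Z=\mathbb R^a\times\mathbb Z^b$, and $G$ acts through linear maps of $\mathbb R^{a+b}$. The standard basis vectors $e_i$ have bounded orbits, so this group of linear maps is bounded. Let $D$ be the closure of the union of all conjugates of a compact symmetric generating neighbourhood in $Z$. Then $D$ is compact and invariant, and $D^n$ has polynomially bounded measure.

Every element of $D^n$ differs by an element of a fixed compact set from some $\sum m_ie_i$ with integers $m_i=O(n)$. The GRS condition for the elements $\pm e_i$ gives $\sup_{D^n}\omega=e^{o(n)}$. Hence $\beta(n)=e^{o(n)}$. ∎

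## 4. The divergence condition

**Proposition 7.** *In case (b), $(G,\omega)$ has (W).*

*Proof.* Since $\sum_t\kappa_\rho(t)=\rho(1)<\infty$, condition (D) forces $\liminf v(t)/t=0$. In particular $G$ is unimodular, since otherwise the sets $Ug^n$ would have exponentially growing measure for some $g$.

Let $f\in\mathfrak L_\omega(G,H)$ and $\varepsilon>0$. We can write $f=\sum_{k\ge0}f_k$, with $f_k\in\mathcal C(G,H)$ and integers $L_k\ge1$ such that
$$\operatorname{supp}f_k\subset U^{L_k},\qquad\sum_{k\ge1}\|f_k\|_1e^{\rho(L_k)}<\varepsilon.\tag{8}$$
To see this, write $f=f_0+\sum h_j$ with $f_0,h_j\in\mathcal C(G,H)$ and $\sum\|h_j\|_\omega<\varepsilon e^{-\rho(2)}$. Split each $h_j$ by a finite partition of unity subordinate to left translates of $U$. On each translate, word length varies by at most $2$, which gives (8).

Thus $f^n$ is the absolutely convergent sum of the words $w=f_{k_1}*\cdots*f_{k_n}$.

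**Step 1: removing the weight.** On the support of $w$,
$$\log\omega\le\rho(nL_0)+\sum_{i:\,k_i\ne0}\rho(L_{k_i}).$$
Hence $\|f^n\|_\omega\le e^{\rho(nL_0)}(\|f_0\|_1+\varepsilon)^n$, and so $r_\omega(f)\le\|f\|_1+2\varepsilon$. As $f$ and $\varepsilon$ are arbitrary, we may apply this to powers and obtain
$$r_\omega(f)^n\le\|f^n\|_1\qquad(n\ge1).\tag{9}$$

**Step 2: an estimate at each scale.** Put $a_0=\|\Lambda_Gf\|+\varepsilon$, and $a_k=\|f_k\|_1$ for $k\ge1$. Then $\|\Lambda_Gf_k\|\le a_k$ for all $k$. Let
$$C_0=\max\{1,\ \|f_0\|_1/a_0,\ \|f_0\|_2^2/a_0^2\},\qquad c=1+\log_2C_0.$$

Fix an integer $t\ge1$. Call a word a *block* if it is a single letter, or if its total length $\sum L_{k_i}$ is at most $t$. Every block $w$ satisfies
$$\|w\|_1\le C_0(2+V(t))\prod a_{k_i}\le e^{cv(t)}\prod a_{k_i}.$$
This is clear if $f_0$ occurs at most once. Otherwise, apply Lemma 3 to the subword from the first $f_0$ to the last, which is supported in $U^t$. Bound the remaining letters by their $L^1$ norms.

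Cut an arbitrary word, starting from the left, into maximal blocks. Any two consecutive blocks have total length greater than $t$. They therefore contribute at least $t$ to $\sum_i\min(L_{k_i},t)$. So the number of blocks is at most $1+\frac2t\sum_i\min(L_{k_i},t)$, and
$$\|w\|_1\le\Big(\prod_ia_{k_i}\Big)\exp\Big(cv(t)+\frac{2cv(t)}t\sum_i\min(L_{k_i},t)\Big).\tag{10}$$

**Step 3: averaging over scales.** Let $S_T=\sum_{t\le T}t\kappa_\rho(t)/v(t)$, with $T$ so large that $S_T\ge2c$. Take the geometric mean of the inequalities (10) for $t\le T$, with exponents $t\kappa_\rho(t)/(v(t)S_T)$. By (1),
$$\|w\|_1\le e^{cv(T)}\prod_ia_{k_i}e^{2c\rho(L_{k_i})/S_T}.$$
Sum over all words of length $n$, use (9), and let $n\to\infty$. This gives
$$r_\omega(f)\le\sum_{k\ge0}a_ke^{2c\rho(L_k)/S_T}.$$
By (D), $S_T\to\infty$. By (8) and dominated convergence,
$$r_\omega(f)\le\sum_ka_k\le\|\Lambda_Gf\|+2\varepsilon.\qquad∎$$

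**Remark 8.** Suppose $G$ is noncompact and $\omega_\rho^{-1}\in L^p$ with $p<\infty$. Then $V(n)e^{-p\rho(n)}$ is bounded, so $\rho\to\infty$ and $v=O(\rho)$. By (1),
$$1=\sum_t\frac{t\kappa_\rho(t)}{\rho(t)}\cdot\frac{\min(n,t)\rho(t)}{t\rho(n)}.$$
The second factor is at most $1$ and tends to $0$ as $n\to\infty$. By dominated convergence, $\sum_tt\kappa_\rho(t)/\rho(t)$ cannot be finite. Hence (D) holds.

## 5. Proof of Theorem 1

We use two standard facts.

(i) Let $\mathcal A$ be a dense subalgebra of a Banach algebra $\mathcal B$. Suppose $1-x$ is invertible in $\mathcal A^+$ whenever $x\in\mathcal A$ and $\|x\|_{\mathcal B}<1$. Then $\mathcal A$ is spectral invariant. Indeed, if $(1+a)^{-1}=1+b$ in $\mathcal B^+$, choose $a'\in\mathcal A$ close to $b$. Then $(1+a)(1+a')$ and $(1+a')(1+a)$ are both invertible in $\mathcal A^+$.

(ii) A one-sided ideal is spectral invariant in the ambient algebra. Indeed, $(1+a)^{-1}=1+b$ implies $b=-a-ab=-a-ba$.

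**The weight is spectral.** Choose a covariant representation $(\pi,u)$ on $H$ with $\pi$ faithful. As in [LP], put $Jf(g)=\pi(f(g))u_g$ for $f\in C_c(G,B)$. This extends to an isometric homomorphism $L^1_\omega(G,B)\to\mathfrak L_\omega(G,H)$. The map $\Lambda_GJ$ is the integrated form of $(\pi\otimes1,u\otimes\lambda_G)$. So (W) gives
$$\lim_n\|f^n\|_{L^1_\omega(G,B)}^{1/n}\le\|f\|_{G\rtimes B},\tag{11}$$
and (i) applies.

**Fréchet coefficients.** We adapt the proof of [S, Thm. 6.7]. Let $f\in\mathcal R_\omega(G,A)$ and $F(g)=\|f(g)\|_B$. We claim that, for all $d$ and $m$,
$$\limsup_n\|f^n\|_{d,m}^{1/n}\le C_*\|F\|_1.\tag{12}$$

With $\eta_i=g_1\cdots g_{i-1}$, we have
$$\|f^n\|_{d,m}\le\int_{G^n}\omega(g_1\cdots g_n)^d\,\big\|\alpha_{\eta_1}(f(g_1))\cdots\alpha_{\eta_n}(f(g_n))\big\|_m\,dg_1\cdots dg_n.$$
Apply (2) with $p=p_m$. The sum there has at most $(n+1)^p$ terms. Choose $C_1,d_1,s$ with $\|\alpha_ga\|_p\le C_1\omega(g)^{d_1}\|a\|_s$, and put $N=1+d+pd_1$.

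Consider one term, and let $l\le p$ be the number of positions with $k_i\ne0$. These positions divide $g_1\cdots g_n$ into $l$ single letters and $l+1$ gaps, of lengths $n_0+\dots+n_l=n-l$. The full product, and each $\eta_i$ with $k_i\ne0$, is a product of some of these pieces. Since $\omega$ is submultiplicative and $\alpha$ is isometric on $B$, the integral of this term is at most
$$C_2\,C_*^n\,\|f\|_{N,s}^l\prod_{j:\,n_j>0}\|F^{*n_j}\|_{\omega^N},$$
where $C_2$ is independent of $n$ and of the term.

Hypotheses (a) and (b) both pass from $\omega$ to $\omega^N$. By (W) for $\omega^N$ with $H=\mathbb C$, we have $\|F^{*j}\|_{\omega^N}=O(b^j)$ for every $b>\|F\|_1$. Thus $\|f^n\|_{d,m}=O\big((n+1)^p(C_*b)^n\big)$, which proves (12).

Now suppose $\|f\|_{G\rtimes B}<1$. By (11), there is $j$ with $C_*\|f^j\|_{L^1(G,B)}<1$. By (12) applied to $f^j$, the series $\sum_{n\ge1}f^{jn}$ converges in $\mathcal R_\omega(G,A)$. So $1-f^j$, and hence $1-f$, is invertible in $\mathcal R_\omega(G,A)^+$. Facts (i) and (ii) complete the proof. ∎

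## 6. Proof of Theorem 2

Suppose the spectral radius of $f$ in $L^1(G,B)$ exceeds $\|f\|_{G\rtimes B}$. Then no subalgebra of $L^1(G,B)$ containing $f$ is spectral invariant in $G\rtimes B$. We use this in parts 1 and 3.

### Part 1

If $G$ has subexponential growth, choose integers $t_1<t_2<\cdots$ with $v(t_j)\le2^{-j}t_j$. Then $\rho(n)=\sum_j2^{-j}\min(n,t_j)$ is a profile with $\kappa_\rho(t_j)=2^{-j}$. It satisfies (D).

Suppose instead that $G$ has exponential growth. Let $P$ be the set of sequences $\mathbf x=(x_0,x_1,\dots)$ with $x_0=e$ and $x_i^{-1}x_{i+1}\in U$. Put $H=\ell^2(P\times\{0,1,\dots\})$. Let $B$ be the C\*-algebra of bounded functions $b:G\to\mathbb B(H)$ for which $g\mapsto\alpha_gb:=b(\cdot\,g)$ is norm continuous.

Let $\Delta$ be the modular function. Encode $f\in C_c(G,B)$ by the kernel
$$K_f(x,z)=\Delta(x^{-1}z)^{1/2}f(x^{-1}z)(x).$$
Then
$$K_{f*h}(x,z)=\int K_f(x,y)K_h(y,z)\,dy,\qquad K_{f^*}(x,z)=K_f(z,x)^*.$$

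Choose $0\le\phi\in C_c(G)$ with $\|\phi\|_2=1$ and $\phi(e)>0$. Let $K_f(x,z)$ be the weighted shift whose entry in row $(\mathbf x,i)$ and column $(\mathbf x,i+1)$ is
$$\phi(x_i^{-1}x)\,\phi(x_{i+1}^{-1}z).$$
This defines $f\in C_c(G,B)$, because $(y,u,g)\mapsto\phi(y)\phi(u^{-1}yg)$ is continuous and compactly supported on $G\times\overline U\times G$.

The kernel of $f*f^*$ is diagonal, with entries $\phi(x_i^{-1}x)\phi(x_i^{-1}z)$. So $f*f^*$ is a projection, and $\|f\|_{G\rtimes B}\le1$.

The entry of $K_{f^n}(e,g)$ in row $(\mathbf x,0)$ and column $(\mathbf x,n)$ is $\phi(e)\phi(x_n^{-1}g)$. For $g\in U^n$ we can choose $\mathbf x$ with $x_n=g$. Therefore
$$\|f^n\|_1\ge\phi(e)^2\int_{U^n}\Delta^{-1/2}.$$
If $G$ is unimodular, the right side grows exponentially by assumption. If not, the same follows by integrating over $g^{n-1}U$, where $g\in U$ and $\Delta(g)<1$. So $f$ has spectral radius greater than $1$ in $L^1(G,B)$. Since $f$ lies in every $L^1_\omega(G,B)$, no weight is spectral. ∎

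### Part 2

Sufficiency is Theorem 1(a). Conversely, suppose the weight $1$ is spectral. By part 1, $G$ has subexponential growth, so it is amenable. Let $G^\circ$ be the identity component. The algebra $L^1(G)$ is Hermitian, hence so is its quotient $\ell^1(G/G^\circ)$. By Omland's theorem, $G/G^\circ$ is virtually nilpotent, so it has a series as in Theorem 5.

By amenability, $G^\circ$ is compact modulo its solvable radical. The closed derived series of the radical therefore gives a finite series in $G^\circ$, normal in $G$, whose factors are compact groups or vector groups.

Let $E$ be a vector factor. We claim that all eigenvalues of elements of $G$ on $E$ have modulus $1$. Otherwise there are $g\in G$, $y\in E$ and a real-linear map $\psi:E\to\mathbb C$ with $\psi(y)=1$, $\psi\circ g=z\psi$ and $|z|\ge2$. The $2^n$ points $\sum_{i<n}\epsilon_ig^iy$, with $\epsilon_i\in\{0,1\}$, have $1$-separated images under $\psi$. They lift to uniformly separated elements of $G$ of length $O(n)$. This contradicts subexponential growth.

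On an irreducible composition factor of $E$, the traces of elements of $G$ are therefore bounded. The trace form on the simple algebra that they span is nondegenerate, so $G$ acts boundedly on that factor. Refining the series by these composition factors and applying Theorem 5 shows that $G$ has polynomial growth. ∎

### Part 3

Bartholdi and Erschler [BE] proved that the wreath product over $X$ of a nontrivial finite group with $\mathfrak G$ has $v(n)\asymp n^{\gamma_0}$. Sufficiency therefore follows from (3) and Theorem 1.

For necessity we use their substitution $\zeta$, and the "cube independent" elements of Erschler and Zheng [EZ]. Building an element scale by scale so as to prevent cancellation is an idea going back to [FRW].

**A sequence of distinct points in $X$.** The group $\mathfrak G$ acts on binary sequences. It is generated by the involution $a$, which flips the first digit, and the involutions
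$$b=(a,c),\qquad c=(a,d),\qquad d=(1,b).$$
They satisfy $cd=b$. On words in the syllables $ab,ac,ad$, define
$$\zeta(ab)=ab\,ad\,ac,\qquad\zeta(ac)=ab\,ab,\qquad\zeta(ad)=ac\,ac,$$
and put $g_k=\zeta^k(ad)$. The substitution matrix is primitive, with characteristic polynomial $x^3-x^2-2x-4$. Hence $|g_k|=O(\tau^k)$.

Direct calculation gives
$$\zeta(ab)=(b,aba)a,\qquad\zeta(ac)=(ca,ac),\qquad\zeta(ad)=(da,ad).$$
Let $t$ be the tree automorphism $(a,1)$, and let $\epsilon(w)$ be the number of syllables $ab$ in $w$. For each syllable $w$, these formulas read
$$\zeta(w)=t\,(w,w)\,a^{\epsilon(w)}\,t.$$
Both sides are multiplicative in $w$, so this holds for all words. Since $\zeta$ preserves the parity of $\epsilon$, we get $g_{k+1}=(ag_ka,g_k)$. By induction, $g_k$ preserves the first $k$ digits of every sequence and flips digit $k+1$.

For $j=\sum\epsilon_i2^i$ in binary, put $P_j=\cdots g_2^{\epsilon_2}g_1^{\epsilon_1}g_0^{\epsilon_0}$. The points $P_jo$ are distinct. Indeed, if the lowest binary digit at which $j$ and $j'$ differ has index $i$, then $P_jo$ and $P_{j'}o$ differ in digit $i+1$.

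Let $k(j)$ be the exponent of $2$ in $j$. Then
$$P_{j-1}^{-1}P_j=y_{k(j)},\qquad\text{where } y_k=(g_{k-1}\cdots g_0)^{-1}g_k\text{ and }|y_k|=O(\tau^k).$$

**The element.** Suppose $\sum\rho(n)n^{-1-\gamma_0}<\infty$, and write $\omega=\omega_\rho$. Since $\rho$ is nondecreasing and $\tau^{\gamma_0}=2$, we have $\sum_k2^{-k}\log\omega(y_k)<\infty$. So we can choose $N_k\ge0$ with $N_k\to\infty$ and
$$\sum_{k\ge0}2^{-k-1}N_k\log\omega(y_k)<\tfrac1{100}.$$
Put $p_k=2^{-k-1}\omega(y_k)^{-N_k}$.

For $x\in X$, let $u_x\in\mathbb C[\Gamma]$ be the Legendre symbol on the copy of $\mathbb Z/19$ at $x$. It vanishes at the identity and has $\ell^1$ norm $18$. By Gauss's sum, its C\*-norm is $\sqrt{19}$. Define
$$f=\sum_{k\ge0}p_k\,\delta_{y_k}*u_o.$$
Since $N_k\to\infty$, we have $f\in\mathcal R_\omega(\Gamma,\mathbb C)$. Since $\sum p_k\le1$, we have $\|f\|_{C^*(\Gamma)}\le\sqrt{19}$.

With $x_i=y_{k_1}\cdots y_{k_i}o$,
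$$f^n=\sum_{k_1,\dots,k_n}p_{k_1}\cdots p_{k_n}\ u_{x_1}*\cdots*u_{x_n}*\delta_{y_{k_1}\cdots y_{k_n}}.$$
Consider the $18^n$ elements of $\Gamma$ whose $\mathfrak G$-component is $P_n$ and whose configuration has support exactly $\{P_1o,\dots,P_no\}$.

A term of the sum is nonzero on this set only if $y_{k_1}\cdots y_{k_n}=P_n$ and the $x_i$ are these $n$ points in some order. The $u_x$ commute, so all such terms are positive multiples of one function, and they cannot cancel. The term with $k_j=k(j)$ is among them. Hence
$$\|f^n\|_1\ge18^n\prod_{j=1}^np_{k(j)}.$$
For $n=2^m-1$, each $k<m$ occurs $2^{m-k-1}$ times in this product. Since $\sum_k(k+1)2^{-k-1}=2$, the spectral radius of $f$ in $\ell^1(\Gamma)$ is at least
$$18\prod_{k\ge0}p_k^{2^{-k-1}}\ \ge\ \tfrac{18}4\,e^{-1/100}\ >\ \sqrt{19}.\qquad∎$$

### Part 4

For $\mathfrak G$ we have $v(n)=O(n^{\gamma_0})$ [B]. So (3) and Theorem 1 settle the case $s\ge\gamma_0$.

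Let $s<\gamma_0$ and $\omega=e^{c|g|^s}$. By Erschler and Zheng [EZ, Thm. A], for each $\varepsilon>0$ there is a probability measure $\nu$ on $\mathfrak G$ with finite entropy, nontrivial Poisson boundary, and
$$\nu\{g:|g|\ge r\}=O(r^{-\gamma_0+\varepsilon}).$$
Take $\varepsilon<\gamma_0-s$, so that $\sum\nu\log\omega<\infty$. Write $\operatorname{Ent}$ for Shannon entropy. By the entropy criterion [KV], $h=\lim\operatorname{Ent}(\nu^{*n})/n$ is positive.

Fix $\theta\in(e^{-h},1)$, and put $\mu=\min(\theta,T\nu/\omega)\in\ell^1_\omega(\mathfrak G)$. By dominated convergence, $\chi:=-\sum\nu\log\mu$ tends to $-\log\theta$ as $T\to\infty$. Fix $T$ with $\chi<h$. Define
$$m(g)=\sup\{\mu(s_1)\cdots\mu(s_n):\ n\ge0,\ s_1\cdots s_n=g\}.$$
By Jensen's inequality,
$$\log\sum_gm(g)\ \ge\sum_{g\in\operatorname{supp}\nu^{*n}}\nu^{*n}(g)\log\frac{m(g)}{\nu^{*n}(g)}\ \ge\ \operatorname{Ent}(\nu^{*n})-n\chi.$$
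The right side tends to infinity, so $\sum_gm(g)=\infty$.

For each $g\ne e$, choose a path $e=x_0,\dots,x_n=g$ with $\prod_i\mu(x_i^{-1}x_{i+1})\ge m(g)/2$. Since $\mu\le1$, we may erase loops and assume that its vertices are distinct.

Let $B=\ell^\infty(\mathfrak G\times\mathfrak G)$, with action $(\alpha_yb)(x,g)=b(xy,g)$. Put $f(y)(x,g)=\mu(y)$ if $x\to xy$ is a step of the path chosen for $g$, and $f(y)(x,g)=0$ otherwise. Then $\|f(y)\|\le\mu(y)$, so $f\in L^1_\omega(\mathfrak G,B)$.

Since $\mathfrak G$ is amenable, $\mathfrak G\rtimes B$ is faithfully represented on $\ell^2(\mathfrak G\times\mathfrak G)$ by
$$(F\xi)(x,g)=\sum_yF(y)(x,g)\,\xi(xy,g).$$
In this representation $f$ is a direct sum of weighted shifts, so $\|f\|\le\theta<1$.

For $g\ne e$, the matrix entry of $(1-f)^{-1}=\sum_nf^n$ in row $(e,g)$ and column $(g,g)$ is at least $m(g)/2$. If this inverse were an element $F$ of $L^1(\mathfrak G,B)$, we would have $\|F(g)\|\ge m(g)/2$ for all $g\ne e$. This contradicts $\sum m=\infty$. So $\omega$ is not spectral, even for commutative $B$. ∎
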